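\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},ref=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\wgG}{\overline{G}}
\newcommand{\wgV}{\overline{V}}
\newcommand{\wgE}{\overline{E}}

\begin{document}

\title[Bratteli--Vershik models by deleting points]{Periodicity-regulated Bratteli--Vershik models\\ by deleting points from a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimomura proved that every homeomorphism of a compact metrizable zero-dimensional space has a Bratteli--Vershik model in which each low tower contains a periodic orbit whose least period is the height of the tower. We give a short, self-contained proof. We start from any clopen set that meets every orbit and delete points from it, one return time after another, until no unwanted low tower is left. The resulting towers also yield a basic set and a bidirectional weighted graph covering model.
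\end{abstract}

\maketitle

\section{Introduction}

Building on the tower construction of Putnam \cite{Pu}, Herman, Putnam, and Skau \cite{HPS} represented essentially minimal zero-dimensional systems as Vershik maps of ordered Bratteli diagrams. Medynets \cite{Me} obtained such models for all aperiodic Cantor systems, with minimal paths that form a basic set. Allowing periodic points, Downarowicz and Karpel \cite{DK} characterized the systems that have a diagram whose order alone determines the homeomorphism. Shimomura \cite{Sh} proved that every invertible zero-dimensional system has a \emph{periodicity-regulated} model, that is, one in which a tower is low only if it contains a periodic orbit of matching period.

Part of this result has since received a short proof. In \cite{ShR,ShB}, Shimomura embedded the space in the real line and observed that the infima of the orbits form a basic set. Every basic set is the set of minimal paths of some model \cite{ShR}; see also \cite{GHY}. This route gives what he calls the closing property, which is strictly weaker than periodicity-regulation \cite[\S 3.2]{Sh}. For the full theorem, we know of no earlier proof other than the original one.

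In this paper, we give a short proof of the full theorem. The original argument first encloses the periodic orbits in disjoint towers, by induction on the period. A second induction adds high towers, which overlap the earlier ones and must be cut and lengthened. The outcome is converted into a graph covering, and then into a Bratteli diagram. We work instead with a single clopen set that meets every orbit, and our only operation is to delete points from it. The towers over such a set always partition the space, so there are no overlaps to repair. Nor do we need to construct towers around periodic orbits: they are the low towers that survive the deletion.

The paper is arranged as follows. In \S\ref{sec:prelim}, we recall the towers over a complete section. The deletion argument, which is the main part of the proof, is Proposition~\ref{prop:main} in \S\ref{sec:towers}. In \S\ref{sec:BV}, we read off the diagram and obtain the following theorem (see Definitions~\ref{defn:basic} and~\ref{defn:BV} for the terms).

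\begin{thm}[{Shimomura \cite[Theorem 1.1]{Sh}}]\label{thm:BV}
For every homeomorphism $f$ of a compact metrizable zero-dimensional space $X$ and every sequence $\bl : l_1<l_2<\dotsb$ of positive integers, $(X,f)$ has an $\bl$-periodicity-regulated Bratteli--Vershik model. The minimal paths of this model form a basic set.
\end{thm}

Thus, at level $n$, each tower either has height greater than $l_n$ or contains a periodic orbit that passes once through each floor. The two refinements mentioned after this theorem in \cite{Sh} are recovered in Remark~\ref{rem:extras}. The counterpart for weighted graph covering models \cite[\S 3.3]{Sh} is proved in \S\ref{sec:graph}; it is not needed for Theorem~\ref{thm:BV}.

We use several known ideas. Towers defined by return names, and the passage from towers to a diagram, come from \cite{Pu,HPS}. Treating the members of a finite clopen cover one after another is the method of Krieger's marker lemma \cite{Kr}, \cite[Lemma 2.2]{Bo}, and of the Rokhlin lemma in \cite{BDM}. Removing a piece of a section while a disjoint translate of it stays behind is a step that appears in \cite[\S 2]{ShR}, where it shows that minimal quasi-sections of densely aperiodic systems have empty interior. Our contribution is to make such deletions in increasing order of return time, and to observe that this alone produces periodicity-regulation. No result of these papers is assumed below.

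\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a non-empty compact zero-dimensional metric space, $f:X\to X$ is a homeomorphism, and $\bl : l_1<l_2<\dotsb$ is a sequence of positive integers. A \emph{partition} $\Pcal$ is a finite partition of $X$ into non-empty clopen sets, and $\Pcal(x)$ is the cell that contains $x$.

A \emph{complete section} is a clopen set $U$ that meets every orbit. By compactness, finitely many sets $f^i(U)$ cover $X$. Hence every orbit visits $U$ with bounded gaps in both directions of time, and the return time
\[
t_U(x):=\min\{\, i\ge 1 \mid f^i(x)\in U \,\}\qquad (x\in U)
\]
is finite and locally constant.

\begin{nota}
Let $U$ be a complete section and $\Pcal$ a partition. The \emph{name} of $x\in U$ is the word
\[
\Pcal(x)\ \Pcal(f(x))\ \dotsb\ \Pcal(f^{t_U(x)-1}(x)).
\]
It is locally constant, so only finitely many names occur. We regard each name $v$ that occurs as a \emph{tower of} $(U,\Pcal)$. Its \emph{height} $l(v)$ is the length of the word, its \emph{base} $B(v)$ is the clopen set of points with that name, and its \emph{floors} are the sets $f^i(B(v))$ with $0\le i<l(v)$.
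\end{nota}

Every point of $X$ is uniquely of the form $f^i(x)$ with $x\in U$ and $0\le i<t_U(x)$. Therefore, the floors form a partition of $X$, and this partition refines $\Pcal$. The union of the bases is $U$, and the union of the top floors is $f^{-1}(U)$.

\begin{defn}
A tower $v$ is \emph{periodic} if $f^{l(v)}(y)=y$ for some $y\in B(v)$.
\end{defn}

The orbit of such a point $y$ has exactly one point in each floor of $v$. In particular, it lies in the tower, has least period $l(v)$, and meets $U$ only at $y$.

\begin{defn}\label{defn:basic}
A closed set $A\subseteq X$ is a \emph{basic set} if no orbit contains two distinct points of $A$, and every positive orbit enters every open set containing $A$.
\end{defn}

\section{Towers regulated by periodic orbits}\label{sec:towers}

In this section, we construct the towers from which both kinds of model are obtained.

\subsection{Main theorem for towers}

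\begin{thm}\label{thm:towers}
There exist complete sections $X=U_0\supseteq U_1\supseteq\dotsb$ and partitions $\Pcal_0=\{X\},\Pcal_1,\Pcal_2,\dotsc$ with the following properties. Let $V_n$ be the set of towers of $(U_n,\Pcal_n)$, and let $\xi_n$ be the partition into their floors. Then, for all $n\ge1$,
\begin{enumerate}
\item\label{it:refine} $\xi_n$ refines $f^{-1}(\xi_{n-1})$, $\xi_{n-1}$, and $f(\xi_{n-1})$, and its cells have diameter at most $1/n$;
\item\label{it:periodic} every $v\in V_n$ with $l(v)\le l_n$ is periodic.
\end{enumerate}
\end{thm}

The theorem follows at once from the next proposition.

\begin{prop}\label{prop:main}
Let $U$ be a complete section, $\Pcal$ a partition, and $L\ge0$ an integer. There exists a complete section $W\subseteq U$ such that every tower of $(W,\Pcal)$ of height at most $L$ is periodic.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
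Given level $n-1$, choose a partition $\Pcal_n$ with cells of diameter at most $1/n$ that refines the three partitions in \ref{it:refine}. Let $U_n$ be the section that Proposition~\ref{prop:main} gives for $U_{n-1}$, $\Pcal_n$, and $l_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $L$. For $L=0$, take $W=U$. For $L\ge1$, we may assume, after shrinking $U$, that all towers of $(U,\Pcal)$ of height less than $L$ are periodic.

Let $C$ be the union of the bases of the non-periodic towers of height $L$. The map $f^L$ fixes no point of the clopen set $C$. By compactness, we can write $C=C_1\cup\dots\cup C_m$ $(m\ge0)$ with clopen sets $C_j$ such that $C_j\cap f^L(C_j)=\emptyset$. Define
\[
W_0:=U,\qquad W_j:=W_{j-1}\setminus\{\,x\in C_j \mid f^L(x)\in W_{j-1}\,\}\quad(1\le j\le m).
\]
If $x$ is deleted at step $j$, then $f^L(x)\in W_{j-1}\setminus C_j\subseteq W_j$. Hence every $W_j$ is a complete section. By construction, $W:=W_m$ satisfies
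\begin{equation}\label{eq:W}
U\setminus C\subseteq W\subseteq U,\qquad\text{and}\qquad f^L(x)\notin W\ \text{ for all } x\in C\cap W.
\end{equation}

Let $x\in W$ have return time $h:=t_W(x)\le L$. If $f^i(x)\in U$ for some $0<i<h$, then this point was deleted, so it lies in $C$. The next visit to $U$ is then at time $i+L>h$, which contradicts $f^h(x)\in U$. Thus $t_U(x)=h$, and $x$ has the same name $v$ with respect to $U$ and to $W$.

Moreover, $x\notin C$, since otherwise $h=L$ and $f^L(x)\in W$, contrary to \eqref{eq:W}. So $v$ is a periodic tower of $(U,\Pcal)$, and its base contains a point $y\notin C$ with $f^h(y)=y$. By \eqref{eq:W}, we have $y\in W$ and $t_W(y)=t_U(y)=h$. Hence $y$ also has the name $v$ with respect to $W$, and the tower of $(W,\Pcal)$ that contains $x$ is periodic.
\end{proof}

\subsection{Basic sets and nested towers}

From now on, we fix $U_n$, $V_n$, and $\xi_n$ as in Theorem~\ref{thm:towers}, and we put $U_\infty:=\bigcap_n U_n$.

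\begin{lem}\label{lem:basic}
The set $U_\infty$ is a basic set.
\end{lem}

\begin{proof}
An open set containing $U_\infty$ contains some $U_n$, so every positive orbit enters it. Suppose that $x\in U_\infty$ returns to $U_\infty$, and let $k\ge1$ be the first return time. For all large $n$, we have $t_{U_n}(x)=k\le l_n$, so $x$ is within $1/n$ of a fixed point of $f^k$. Hence $f^k(x)=x$, and the orbit of $x$ contains no other point of $U_\infty$.
\end{proof}

\begin{nota}\label{nota:word}
Let $n\ge1$ and $v\in V_n$. Because $\xi_n$ refines $\xi_{n-1}$, each floor of $v$ either lies in a base of level $n-1$ or is disjoint from $U_{n-1}$. Let $0=a_1<\dots<a_k$ be the indices of the floors of the first kind, and put $a_{k+1}:=l(v)$. Since $f^{l(v)}(B(v))\subseteq U_n\subseteq U_{n-1}$, the $a_j$ are successive times of visits to $U_{n-1}$. Thus there are $u_1,\dots,u_k\in V_{n-1}$ with
\begin{equation}\label{eq:word}
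f^{a_j}(B(v))\subseteq B(u_j),\qquad a_{j+1}=a_j+l(u_j)\qquad(1\le j\le k).
\end{equation}
We write $\varphi_n(v):=u_1\dotsb u_k$. Every $u\in V_{n-1}$ occurs in some $\varphi_n(v)$, because $B(u)$ is a union of floors of level $n$.
\end{nota}

\begin{rem}\label{rem:extras}
Before applying Proposition~\ref{prop:main} at step $n$, we may replace $U_{n-1}$ by any smaller complete section. Doing so at $n=1$ places $U_\infty$ inside any prescribed complete section.

If some positive orbit is dense, we can also make one tower of level $n$ be $\delta_n$-dense, for any given $\delta_n>0$. Going backwards along that orbit, we find $z\in U_{n-1}$ and $N\ge 0$ such that $z,f(z),\dots,f^N(z)$ are distinct and $\delta_n$-dense. Choose a clopen set $O$ with $z\in O\subseteq U_{n-1}$ that is disjoint from $f(O),\dots,f^N(O)$, and remove these $N$ sets from $U_{n-1}$. What remains contains $O$, so it is a complete section. The points $z,\dots,f^N(z)$ then lie in a single tower of level $n$.
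\end{rem}

\section{Link to the Bratteli--Vershik models}\label{sec:BV}

In this section, we apply the construction of \cite{HPS} to our towers, and we include the verification.

\subsection{The Bratteli--Vershik models}

An \emph{ordered Bratteli diagram} consists of finite vertex sets $V_n$ $(n\ge0)$ with $|V_0|=1$, finite edge sets $E_n$ $(n\ge1)$ with surjections $s:E_n\to V_{n-1}$ and $r:E_n\to V_n$, and a linear order on each $r^{-1}(v)$. Let $P(v)$ be the set of paths from $V_0$ to $v$, and let $E_{0,\infty}$ be the space of infinite paths from $V_0$, with the product topology. Two paths in $P(v)$, or two infinite paths that eventually agree, are ordered by the last edge at which they differ. An infinite path is \emph{minimal} (\emph{maximal}) if all its edges are. Every non-maximal infinite path has an immediate successor.

\begin{defn}\label{defn:BV}
A \emph{Bratteli--Vershik model} of $(X,f)$ is an ordered Bratteli diagram with a continuous map $\psi:E_{0,\infty}\to E_{0,\infty}$, topologically conjugate to $f$, that sends each non-maximal path to its successor and maps the set of maximal paths onto the set of minimal paths. It is \emph{$\bl$-periodicity-regulated} if, whenever $n\ge1$, $v\in V_n$, and $|P(v)|\le l_n$, the set of infinite paths through $v$ contains a periodic orbit of least period $|P(v)|$.
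\end{defn}

\subsection{From towers to the diagram}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
The vertices of level $n$ are the towers $v\in V_n$. If $\varphi_n(v)=u_1\dotsb u_k$, we draw an edge $e$ from $u_j$ to $v$ for each $j$, order these edges by $j$, and put $a(e):=a_j$. For a path $q=(e_1,\dots,e_n)\in P(v)$, define
\[
a(q):=a(e_1)+\dots+a(e_n),\qquad F(q):=f^{a(q)}(B(v)).
\]
By induction on $n$, the map $a:P(v)\to\{0,\dots,l(v)-1\}$ is an order-preserving bijection: the paths that end with the $j$th edge are sent, in order, onto $\{a_j,\dots,a_{j+1}-1\}$. Thus $F$ is a bijection from the paths of length $n$ onto $\xi_n$. By \eqref{eq:word}, extending a path $q$ shrinks $F(q)$. Infinite paths therefore correspond exactly to decreasing sequences of floors, one from each level. As the diameters tend to $0$, the formula
\[
\{\phi(p)\}=\bigcap_n F(p|_n),
\]
where $p|_n$ consists of the first $n$ edges of $p$, defines a bijection $\phi:E_{0,\infty}\to X$. It maps the cylinder of $q$ onto $F(q)$, so it is a homeomorphism. Put $\psi:=\phi^{-1}\circ f\circ\phi$.

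Let $p$ be non-maximal, with successor $p'$. For all large $n$, the path $p'|_n$ is the successor of $p|_n$, so $F(p'|_n)=f(F(p|_n))$. Hence $\psi(p)=p'$. A path $p$ is minimal exactly when all $F(p|_n)$ are bases, and maximal exactly when they are all top floors. Thus $\phi$ maps the minimal paths onto $U_\infty$ and the maximal paths onto $f^{-1}(U_\infty)$. It follows that $\psi$ maps the maximal paths onto the minimal ones, and we have a model of $(X,f)$.

Finally, $|P(v)|=l(v)$, and $\phi$ maps the paths through $v$ onto the union of the floors of $v$. The model is therefore $\bl$-periodicity-regulated by Theorem~\ref{thm:towers}\ref{it:periodic}. Its minimal paths form a basic set by Lemma~\ref{lem:basic}.
\end{proof}

\section{Link to the weighted graph covering models}\label{sec:graph}

In this section, the same towers serve as the edges of a sequence of graphs. We first recall the terms from \cite[\S 3]{Sh}.

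A \emph{weighted graph} $\wgG=(\wgV,\wgE)$ is a finite directed multigraph in which every vertex has an incoming and an outgoing edge, and every edge $e$ has a positive integer length $l(e)$. A \emph{bidirectional cover} $\varphi:\wgG{}'\to\wgG$ sends vertices to vertices and edges to walks, respecting the source $s$, the range $r$, and the length. Every edge of $\wgG$ must occur in some $\varphi(e)$, the first edge of $\varphi(e)$ must depend only on $s(e)$, and its last edge only on $r(e)$.

\begin{defn}
A \emph{bidirectional weighted graph covering model} is a sequence of such covers $\varphi_n:\wgG_n\to\wgG_{n-1}$ $(n\ge1)$, where $\wgG_0$ is one loop of length $1$. It is \emph{$\bl$-periodicity-regulated} if, for each $n\ge1$ and $e\in\wgE_n$ with $l(e)\le l_n$, there are loops $e_m\in\wgE_m$ $(m\ge n)$ with $e_n=e$ and $\varphi_{m+1}(e_{m+1})=e_m$.
\end{defn}

To obtain the system that the model represents, subdivide each edge $e$ into $l(e)$ unit edges. The covers induce maps between the vertex sets of the subdivided graphs. On the inverse limit of these sets, $(x_n)$ is sent to the unique $(x'_n)$ such that there is an edge from $x_n$ to $x'_n$ for every $n$. The set $\wgV_\infty$ consists of the points $(x_n)$ with $x_n\in\wgV_n$ for all $n$. Forgetting the lengths, which the covers determine, gives the \emph{flexible} models of \cite{Sh}, so the next theorem applies to those as well.

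\begin{thm}[{Shimomura \cite[\S 3.3]{Sh}}]\label{thm:graph}
The system $(X,f)$ has an $\bl$-periodicity-regulated bidirectional weighted graph covering model in which $\wgV_\infty$ is a basic set.
\end{thm}

\begin{proof}
Let $\wgE_n:=V_n$, with the heights as lengths. Let $\wgV_0:=\{X\}$, and for $n\ge1$, let $\wgV_n$ consist of the non-empty sets
\[
U_n\cap A\cap f(A')\qquad(A,A'\in\xi_{n-1}).
\]
These sets partition $U_n$. By Theorem~\ref{thm:towers}\ref{it:refine}, applied to the base and to the top floor of $v\in V_n$, each of $B(v)$ and $f^{l(v)}(B(v))$ lies in a single vertex. We call these vertices $s(v)$ and $r(v)$. Both families of sets cover $U_n$, so every vertex has an outgoing and an incoming edge.

A vertex of $\wgG_n$ lies in a base of level $n-1$, and hence in a vertex of $\wgG_{n-1}$. This inclusion defines $\varphi_n$ on vertices. On edges, we use $\varphi_n(v)=u_1\dotsb u_k$ from Notation~\ref{nota:word}. By \eqref{eq:word}, we have $f^{a_j}(B(v))\subseteq s(u_j)$ and $f^{a_{j+1}}(B(v))\subseteq r(u_j)$. Thus $\varphi_n(v)$ is a walk of length $l(v)$ from $\varphi_n(s(v))$ to $\varphi_n(r(v))$. Every edge of $\wgG_{n-1}$ occurs in such a walk. The set $A$ that defines $s(v)$ is the base of $u_1$, and the set $A'$ that defines $r(v)$ is the top floor of $u_k$. Hence $\varphi_n$ is a bidirectional cover.

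Identify the $i$th interior vertex of the subdivided edge $v$ with the floor $f^i(B(v))$, for $0<i<l(v)$. The vertices of the subdivided graph then form a partition $\eta_n$ of $X$ that refines $\xi_{n-1}$. The adjacent pairs are exactly the pairs $(\eta_n(x),\eta_n(f(x)))$ with $x\in X$, and the induced map $\eta_n\to\eta_{n-1}$ is inclusion. As the diameters tend to $0$, the map $x\mapsto(\eta_n(x))_n$ is a conjugacy onto the inverse limit. It carries the basic set $U_\infty$ onto $\wgV_\infty$.

Finally, let $v\in V_n$ with $l(v)\le l_n$, and take $y\in B(v)$ with $f^{l(v)}(y)=y$. The orbit of $y$ meets $U_n$ only at $y$, and it meets every $U_m$. So for each $m\ge n$, the point $y$ lies in the base of a tower $e_m\in V_m$ of height $l(v)$. This edge is a loop, since $y\in s(e_m)\cap r(e_m)$, and we have $e_n=v$ and $\varphi_{m+1}(e_{m+1})=e_m$.
\end{proof}

\end{document}
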